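\documentclass[a4paper, 10pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[UKenglish]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[a4paper, left=3.5cm, right=3.5cm]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem*{lemma*}{Lemma}
\newtheorem*{fact*}{Fact}
\newcommand{\statementname}{}
\newtheorem*{namedstatement}{\statementname}
\newenvironment{announced}[1]{\renewcommand{\statementname}{#1}\begin{namedstatement}}{\end{namedstatement}}

\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newtheorem{step}{Step}[theorem]
\renewcommand{\thestep}{\arabic{step}}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
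\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\bK}{\mathbb{K}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\rk}{rk}

\title{A short proof of linearisation\\ for Lie rings of finite Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a one-page proof of the linearisation theorem of Deloro and Tindzogho Ntsiri for Lie rings of finite Morley rank (Theorem~\ref{t:lin}). It uses only elementary properties of the rank, and no earlier linearisation result. We then recover their classification of modules of Morley rank~$2$ (Theorem~\ref{t:two}) without classifying Lie rings of rank $3$ or~$4$.
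\end{abstract}

\section{Introduction}

Deloro and Tindzogho Ntsiri \cite{DTSoluble} carried Lie's theorem over to Lie rings of finite Morley rank, in parallel with Nesin's work on groups \cite{Nesin}. Their main result says that, in large enough characteristic, an infinite abelian ideal acts by scalars on any faithful irreducible module. Invitti \cite[Theorem~7.3]{Invitti} has since given a version for finite-dimensional theories, a setting not considered here. This note simplifies the proofs of both theorems of \cite{DTSoluble}.

\begin{enumerate}
\item
\emph{Linearisation} (\S~\ref{S:lin}). The original argument takes a subgroup $W$ irreducible under the ideal, analyses the filtration by the sums $W + hW + \dots + h^iW$, and builds a field and a derivation on its top quotient. Both that field and the final linear structure come from the general theorem of \cite{DZilber}.

We look instead at the associative ring $R$ generated by the ideal. One commutator identity shows that $R$ is faithful on $W$. Hence $R$ is a definable field, and it already acts on the whole module. In characteristic $p$ its elements are $p$-th powers, so they commute with the Lie ring.
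\item
\emph{Modules of rank $2$} (\S~\ref{S:two}). The original argument bounds the rank of the Lie ring by $4$. It then uses Rosengarten's classification up to rank $3$ \cite{Rosengarten}, the non-existence of simple Lie rings of rank $4$ \cite{DTSimple}, and a recognition theorem for quadratic modules. We find a projector normalising the Lie ring and read off the matrix entries. The only outside input is that connected Lie rings of rank at most $2$ are soluble.
\end{enumerate}

Several ingredients are borrowed. In Theorem~\ref{t:lin}, the reduction to a definable ideal, the choice of $W$, and the idea of ending with a vanishing field derivation are from \cite{DTSoluble}. Identity~\eqref{e:KS} is the one behind the Kleinecke--Shirokov theorem \cite{Kleinecke, Shirokov}, a descendant of Jacobson's lemma \cite{Jacobson}. Its use here is akin to the invariance of associated primes under derivations \cite{Seidenberg}. Step~\ref{st:field} adapts the usual proof of Zilber's field theorem (see \cite{BN}). In Theorem~\ref{t:two}, the induction through the centraliser of a vector is from \cite{DTSoluble}, and the element $t$ is modelled on the Jacobson--Morozov construction.

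\subsection{The results}

\begin{announced}{Theorem~\ref{t:lin} (\S~\ref{s:main})}
Let $V$ be a faithful, irreducible module for a possibly disconnected Lie ring $\fg$, of characteristic $0$ or greater than $\rk V$. Let $\fa$ be an infinite abelian ideal of $\fg$, not necessarily definable. Then $V$ is definably a vector space over an infinite definable field $\bK$, with $\fg$ acting linearly and $\fa$ acting by scalars. In particular $\fa$ is central in $\fg$.
\end{announced}

Lie's theorem follows (Corollaries~\ref{c:action} and~\ref{c:Lie} in \S~\ref{s:cor}).

\begin{announced}{Theorem~\ref{t:two} (\S~\ref{S:two})}
Let $V$ be a faithful, irreducible module for a connected Lie ring $\fg \neq 0$, of rank $2$ and characteristic $\neq 2, 3$. Then $V$ is definably a vector space over a definable field $\bK$, and either $V \simeq \bK$ with $\fg$ acting by scalars, or $V \simeq \bK^2$ with $\fg$ acting as $\fsl_2(\bK)$ or $\fgl_2(\bK)$.
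\end{announced}

These are Theorems~A and~B of \cite{DTSoluble}; our descriptions of the original proofs refer to the 2024 preprint. The assumption that the acting ring is non-zero is tacit there.

\subsection{Terminology and notation}

\begin{itemize}
\item
We work in a structure of finite Morley rank, written $\rk$. `Definable' includes `interpretable'. The acting Lie rings and their actions are definable.
\item
A \emph{module} is a definable, connected, abelian group with such an action. It is \emph{irreducible} if it has exactly two definable, connected, invariant subgroups. Its \emph{characteristic} is $p$ if it has prime exponent $p$, and $0$ if it is divisible.
\item
A Lie ring acting faithfully on $V$ is identified with its image in $\End(V)$, where $[x, y] = xy - yx$.
\end{itemize}

We use three elementary properties of abelian groups of finite Morley rank \cite{BN}.
\begin{enumerate}[label=(\Alph*)]
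\item\label{A}
Any intersection of definable subgroups is definable. In particular a definable subgroup $H$ has a connected component $H^\circ$, of finite index.
\item\label{B}
Definable morphisms preserve connectedness, and the ranks of kernel and image add up to that of the domain. So a definable endomorphism of a connected group is onto if and only if its kernel is finite.
\item\label{C}
A proper definable subgroup of a connected group has smaller rank. So any sum of definable, connected subgroups equals a finite subsum (take one of maximal rank), and is definable and connected.
\end{enumerate}

\section{Linearisation and its consequences}\label{S:lin}

\subsection{The linearisation theorem}\label{s:main}

\begin{theorem}\label{t:lin}
Let $V$ be a faithful, irreducible module for a possibly disconnected Lie ring $\fg$, of characteristic $0$ or greater than $\rk V$. Let $\fa$ be an infinite abelian ideal of $\fg$, not necessarily definable. Then $V$ is definably a vector space over an infinite definable field $\bK$, with $\fg$ acting linearly and $\fa$ acting by scalars. In particular $\fa$ is central in $\fg$.
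\end{theorem}

\begin{proof}
The abelian ideal $Z(C_\fg(\fa))$ contains $\fa$ and is definable by~\ref{A}, so we may take $\fa$ definable.

\begin{notation}
Let $n = \rk V$. Let $R$ be the associative subring of $\End(V)$ generated by $\fa$ and $\Id_V$. Let $W \leq V$ be a minimal non-zero, definable, connected, $R$-invariant subgroup.
\end{notation}

The ring $R$ is commutative, each of its elements is a definable map, and $[\fg, R] \subseteq R$ by the Leibniz rule. By commutativity and minimality, $rW$ is $0$ or $W$ for each $r \in R$.

\begin{step}\label{st:faithful}
$R$ is faithful on $W$.
\end{step}
\begin{proof}
Let $P = \{f \in R : fW = 0\}$. Take $f \in P$ and $h \in \fg$, and put $b = [f, h] \in R$. We claim that $b \in P$.

The derivation $\ad_f$ of $\End(V)$ sends $h$ to $b$ and $b$ to $0$. When it is applied $n$ times to $h^n$, a term survives only if each factor is differentiated exactly once. Thus:
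\begin{equation}\label{e:KS}
n!\, b^n = \ad_f^n(h^n) = \sum_{i = 0}^n (-1)^i \binom{n}{i} f^{n-i} h^n f^i.
\end{equation}
The terms with $i > 0$ kill $W$. By the assumption on the characteristic and~\ref{B}, multiplication by $n!$ has finite kernel, so $n!\,W = W$. If $b \notin P$, then $bW = W$, and therefore:
\[W = n!\, b^n W = f^n h^n W \leq f^n V.\]
Now the chain $V \geq fV \geq f^2V \geq \cdots$ loses rank at each step until it becomes constant, so $f$ maps $f^nV$ onto itself. Its kernel on $f^nV$ is then finite, yet contains $W$. This contradiction proves the claim.

Let $U = \bigcap_{f \in P} \ker f$, a definable subgroup containing $W$. For $u \in U$, $f \in P$ and $h \in \fg$, the claim gives $fhu = hfu + [f, h]u = 0$. So $U$ is $\fg$-invariant, and so is $U^\circ$. By irreducibility $U = V$, which means $P = 0$.
\end{proof}

\begin{step}\label{st:field}
$R$ is a definable field acting definably on $V$, and $(R, +) \simeq W$ definably.
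\end{step}
\begin{proof}
As $\fa^\circ \neq 0$, Step~\ref{st:faithful} gives $w \in W$ with $\fa^\circ w \neq 0$. The subgroup $\sum_{r \in R} r\fa^\circ w$ of $W$ is non-zero and $R$-invariant. By~\ref{C} and minimality, there are $r_1, \dots, r_k \in R$ with:
\[W = (r_1 \fa^\circ + \dots + r_k \fa^\circ)\, w.\]
So the map $r \mapsto rw$ from $R$ to $W$ is onto. It is also injective, since $rw = 0$ implies $rW = Rrw = 0$, whence $r = 0$. Through this bijection, the equality $rW = W$ for $r \neq 0$ reads $rR = R$. Hence $R$ is a field.

Likewise the displayed equality reads $R = r_1\fa^\circ + \dots + r_k\fa^\circ$. Thus $R$ is a uniformly definable family of maps on $V$, parametrised by $(\fa^\circ)^k$. Equality, sum and composition in this family are defined by quantifying over $V$.
\end{proof}

\begin{step}\label{st:central}
$R$ commutes with every $h \in \fg$.
\end{step}
\begin{proof}
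In characteristic $p$, the map $r \mapsto r^p$ is an injective, definable endomorphism of the connected group $(R, +)$, hence onto. And $[h, r^p] = p\,r^{p-1}[h, r] = 0$.

In characteristic $0$, the definable subfield $C_R(h)$ is infinite, so $R$ has degree at most $\rk R$ over it. If $Q$ is the minimal polynomial of $r \in R$ over this subfield, then $0 = [h, Q(r)] = Q'(r)[h, r]$ and $Q'(r) \neq 0$.
\end{proof}

The theorem holds with $\bK = R$.
\end{proof}

\begin{remark}
The bound on the characteristic served only to get $n!\,W = W$. It is sharp by the classical example: over an algebraically closed field $\bK$ of characteristic $p$, let the span of $1$, $X$ and $d/dX$ act on $\bK[X]/(X^p)$, with $\fa$ the span of $1$ and $X$.
\end{remark}

\subsection{Corollaries}\label{s:cor}

Both statements are from \cite{DTSoluble}.

\begin{corollary}\label{c:action}
Let $V$ be a faithful, irreducible module for a connected, soluble Lie ring $\fr \neq 0$, of characteristic $0$ or greater than $\rk V$. Then $V$ is definably a one-dimensional vector space over a definable field, and $\fr$ acts by scalars. In particular $\fr$ is abelian.
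\end{corollary}
\begin{proof}
The terms of the derived series are definable and connected by~\ref{C}. Apply Theorem~\ref{t:lin} to the last non-zero one, $\fa$. Since $1 \leq \dim_\bK V \leq \rk V$, non-zero scalars have non-zero trace. So $\fa$ is not contained in $\fr'$, which forces $\fa = \fr$. Every one-dimensional subspace is now a submodule, hence equal to $V$.
\end{proof}

\begin{corollary}\label{c:Lie}
A connected, soluble Lie ring $\fr$ of prime exponent greater than $\rk \fr$ has a largest definable, connected, nilpotent ideal. This ideal contains $\fr'$, and every definable, connected subring whose elements are $\ad$-nilpotent on $\fr$.
\end{corollary}
\begin{proof}
Take a maximal chain $0 = V_0 < \dots < V_m = \fr$ of definable, connected ideals. The elements acting trivially on every $V_i/V_{i-1}$ form a definable, nilpotent ideal $\fn$. By Corollary~\ref{c:action}, $\fr$ acts on each factor trivially or by scalars from a field. So $\fn$ contains $\fr'$ and all $\ad$-nilpotent elements, hence all nilpotent ideals. The required ideal is $\fn^\circ$.
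\end{proof}

\section{Modules of Morley rank 2}\label{S:two}

\begin{theorem}\label{t:two}
Let $V$ be a faithful, irreducible module for a connected Lie ring $\fg \neq 0$, of rank $2$ and characteristic $\neq 2, 3$. Then $V$ is definably a vector space over a definable field $\bK$, and either $V \simeq \bK$ with $\fg$ acting by scalars, or $V \simeq \bK^2$ with $\fg$ acting as $\fsl_2(\bK)$ or $\fgl_2(\bK)$.
\end{theorem}

\subsection{Small ranks}

We quote one result, which is also used in \cite{DTSoluble}.

\begin{fact*}[{\cite[Theorems~4.1.1 and~4.2.1]{Rosengarten}; see also \cite{DTSimple}}]
Let $\fh$ be a connected Lie ring of finite Morley rank which is torsion-free or of prime exponent at least $5$. If $\rk \fh = 1$, then $\fh$ is abelian. If $\rk \fh = 2$, then $\fh$ is soluble.
\end{fact*}

The condition on torsion holds whenever $\fh$ has a faithful module of characteristic $\neq 2, 3$. The next lemma is known \cite[Corollary~1]{DTSimple}; we derive it from the above.

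\begin{lemma*}
Let a connected Lie ring $\fh$ act non-trivially on a module $L$ of rank $1$ and characteristic $\neq 2, 3$. Then the image of $\fh$ in $\End(L)$ is a definable field of rank $1$, with unit $\Id_L$.
\end{lemma*}
\begin{proof}
We may take the action faithful, and use induction on $\rk \fh$. Choose $v$ with $\fh v \neq 0$. The proper subring $C_\fh^\circ(v)$ does not contain $\Id_L$, so it is zero by induction. Thus $\fh$ has rank $1$ and is abelian by the Fact. Corollary~\ref{c:action} puts $\fh$ inside a field of scalars with additive group isomorphic to $L$. Equality follows from~\ref{C}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:two}}

\begin{proof}
We use induction on $\rk \fg$. Corollary~\ref{c:action} settles the soluble case, so by the Fact we may suppose $\rk \fg \geq 3$.

Note that $V$ has no involution. Otherwise $V$ is divisible, and the kernels of multiplication by $2^k$ form a strictly increasing chain of finite invariant subgroups. Being connected, $\fg$ kills them all, so $C_V^\circ(\fg) \neq 0$, which is impossible. Hence multiplication by $2$ is injective on $V$ and on $\fg$, and bijective on both by~\ref{B}.

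\begin{step}\label{st:projector}
There is a definable idempotent $\pi \in \End(V)$, other than $0$ and $1$, with $[\pi, \fg] \subseteq \fg$.
\end{step}
\begin{proof}
Choose $v$ with $\fg v \neq 0$ and let $\fc = C_\fg^\circ(v)$. This subring is proper, and non-zero as $\rk \fg > \rk V$. None of the Lie rings listed in the theorem kills a non-zero vector. So by induction $V$ is $\fc$-reducible, with a submodule $L$ of rank $1$.

Suppose that $\fc$ acts non-trivially on one of $L$ and $V/L$. By the Lemma, some $\pi \in \fc$ is the identity on that factor, and $\pi$ is zero or bijective on the other. Since $\pi v = 0$, it is zero there. Then $\pi(\pi - 1) = 0$, and $\pi$ is as required.

Otherwise take $e \in \fc \setminus \{0\}$, so that $eV = L = (\ker e)^\circ$. For $x \in \fg$, the map $[e, x]$ agrees with $ex$ on $L$, and so preserves $L$. Thus $[e, \fg]$ is a definable, connected subgroup of the stabiliser $N_\fg^\circ(L)$. It does not kill $L$, for then $xL \leq (\ker e)^\circ = L$ would hold for all $x \in \fg$. By the Lemma $N_\fg^\circ(L)$ induces a field of rank $1$ on $L$, and by~\ref{C} the subgroup $[e, \fg]$ induces all of it.

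So some $t = [e, x]$ is the identity on $L$. Then $exe = e$, and $et = -exe = -e$. Put $\pi = \frac12(1 + t)$. It is the identity on $L$, and $e\pi = 0$ gives $\pi V \leq L$. Hence $\pi$ is a projector onto $L$, and $[\pi, \fg] = \frac12[t, \fg] \subseteq \fg$.
\end{proof}

\begin{step}\label{st:matrices}
There is a definable field $\bK$ of rank $1$ such that $V \simeq \bK^2$ and $\fsl_2(\bK) \subseteq \fg \subseteq \fgl_2(\bK)$, definably.
\end{step}
\begin{proof}
The groups $V_1 = \pi V$ and $V_2 = (1 - \pi)V$ are connected of rank $1$. Write endomorphisms of $V = V_1 \oplus V_2$ as block matrices. Then:
\[\ad_\pi \begin{pmatrix} \alpha & \beta \\ \gamma & \delta \end{pmatrix} = \begin{pmatrix} 0 & \beta \\ -\gamma & 0 \end{pmatrix}.\]
The operators $\frac12(\ad_\pi^2 \pm \ad_\pi)$ preserve $\fg$ and extract the two off-diagonal entries. So $\fg = \fd \oplus E \oplus F$, where $\fd$ is a subring of diagonal matrices, $E \leq \Hom(V_2, V_1)$ and $F \leq \Hom(V_1, V_2)$. The three summands are definable and connected. Irreducibility gives $E \neq 0$ and $F \neq 0$.

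Non-zero maps $e \in E$ and $f \in F$ are onto, by rank. So both diagonal entries of
\[[e, f] = \begin{pmatrix} ef & 0 \\ 0 & -fe \end{pmatrix} \in \fd\]
are non-zero. By the Lemma, $\fd$ induces a field $\bK_i$ of rank $1$ on each $V_i$, and we have:
\[EF \subseteq \bK_1, \qquad FE \subseteq \bK_2.\]
In particular $fe$ is invertible, so $e$ is an isomorphism. Use one such $e$ to identify $V_2$ with $V_1$, so that $1 \in E$. Then $F$ is a non-zero, definable, connected subgroup of both fields, whence $\bK_1 = F = \bK_2$. Call this field $\bK$. Now $1 \in F$, and $E = \bK$ in the same way.

By rank, $V_1$ is one-dimensional over $\bK$. So $V \simeq \bK^2$ and $\fg \subseteq \fgl_2(\bK)$, while $E$ and $F$ generate $\fsl_2(\bK)$.
\end{proof}

The trace maps $\fg$ onto a definable, connected subgroup of $\bK$, which is $0$ or $\bK$. Accordingly $\fg$ is $\fsl_2(\bK)$ or $\fgl_2(\bK)$.
\end{proof}

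\begin{remarks}\leavevmode
\begin{itemize}
\item
Characteristic $3$ was excluded only in order to quote the Fact.
\item
The torsion-free case of the Fact is easily checked directly. Each centraliser $C_\fh(x)$ with $x \neq 0$ contains $\mathbb{Z}x$ and is infinite. This settles rank $1$, which is all the Lemma needs. In rank $2$, a non-central $x$ gives an abelian subring $\fc = C_\fh^\circ(x)$ of rank $1$. If $\fc$ is an ideal, then $\fh$ is soluble. If not, the Lemma gives $c \in \fc$ acting as the identity on $\fh/\fc$. Then $\ad_c$ is an idempotent derivation, and its image is an abelian ideal complementing $\fc$.
\end{itemize}
\end{remarks}

\end{document}
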